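# A counting proof of the criterion for a simple tilt to be a length heart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broomhead, Coelho Simões, Pauksztello and Woolf characterised when a simple tilt of a length heart is again a length heart, in terms of approximations, mutation and a phase gap. We give a short, elementary proof. From the approximations we write down an integer-valued additive function and show that it is positive on the tilted heart. This function bounds lengths, detects the new simple objects, and is the real part of a central charge with a phase gap. The proof works in any triangulated category and with any number of simple objects.

## 1. The theorem

### Definitions

Let $\mathsf D$ be a triangulated category. A *heart* is the heart of a bounded t-structure on $\mathsf D$. It is a *length heart* if all its objects have finite length. We write $\langle\mathsf X\rangle$ for the extension closure of $\mathsf X$. We write $\mathsf X*\mathsf Y$ for the class of objects $d$ that fit in a triangle $x\to d\to y\to x[1]$ with $x\in\mathsf X$ and $y\in\mathsf Y$. Collections of objects are taken up to isomorphism.

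Fix a length heart $\mathsf H$, with length function $\operatorname{len}$ and set of simple objects $\mathsf U$. Fix a subset $\mathsf S\subseteq\mathsf U$, and put
$$
\mathsf V=\mathsf U\setminus\mathsf S,\qquad
\mathcal T=\langle\mathsf S\rangle,\qquad
\mathcal F=\{f\in\mathsf H:\operatorname{Hom}(\mathsf S,f)=0\},\qquad
\mathsf K=\mathcal F*\mathcal T[-1].
$$
The category $\mathcal T$ is a Serre subcategory of $\mathsf H$. So every object of $\mathsf H$ has a largest subobject in $\mathcal T$, its *torsion part*, and the quotient lies in $\mathcal F$. Thus $(\mathcal T,\mathcal F)$ is a torsion pair. Its tilt $\mathsf K$ is the *right simple tilt* of $\mathsf H$ at $\mathsf S$.

A *right $\mathcal T$-approximation* of $d\in\mathsf D$ is a morphism $\alpha\colon t\to d$ with $t\in\mathcal T$ through which every morphism from $\mathcal T$ to $d$ factors. It is *minimal* if every endomorphism $\beta$ of $t$ with $\alpha\beta=\alpha$ is invertible. Minimal approximations are unique up to isomorphism. If $u[1]$ has a minimal right $\mathcal T$-approximation $\alpha_u$ for every $u\in\mathsf V$, then the *right mutation* exists and is
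$$
\mathsf R_{\mathsf S}(\mathsf U)=\mathsf S\cup\{\operatorname{cone}(\alpha_u):u\in\mathsf V\}.
$$

A collection $\mathsf X$ is *simple-minded* if:

- its members have division rings as endomorphism rings, and there are no nonzero morphisms between distinct members;
- $\operatorname{Hom}(\mathsf X[m],\mathsf X)=0$ for $m>0$;
- $\mathsf D=\bigcup_{m\ge n}\langle\mathsf X\rangle[m]*\cdots*\langle\mathsf X\rangle[n]$.

As in [BCPW, §1.3], a *stability condition with heart $\mathsf H$* consists of a surjection $\lambda\colon K_0(\mathsf H)\to\Lambda$ onto a lattice of finite rank and a homomorphism $Z\colon\Lambda\to\mathbb C$. Writing $Z(h)=Z(\lambda[h])$, one requires the following.

- For $0\ne h\in\mathsf H$, we have $Z(h)\in\mathbb R_{>0}\exp(i\pi\theta)$ for some $\theta\in(0,1]$, called the *phase* of $h$. The object $h$ is *semistable* if no nonzero subobject has larger phase.
- Every nonzero object of $\mathsf H$ has a *Harder–Narasimhan (HN) filtration*: a finite filtration with semistable factors of strictly decreasing phases.
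- (*Support property.*) For a Euclidean norm on $\Lambda\otimes\mathbb R$, there is $C>0$ with $|Z(h)|\ge C\|\lambda[h]\|$ for all semistable $h$.

For $I\subseteq(0,1]$, let $\mathcal P(I)$ be the extension closure of the semistable objects with phase in $I$. In particular $\mathcal P(0,1]=\mathsf H$.

### Statement

**Theorem 1.** *The following conditions are equivalent.*

- **(i)** $\mathsf K$ *is a length heart.*
- **(ii)** *Every object of $\mathsf K[1]$ has a right $\mathcal T$-approximation.*
- **(iii)** *Every object of $\mathcal F[1]$ has a right $\mathcal T$-approximation.*
- **(iv)** *Every object of $\mathsf V[1]$ has a right $\mathcal T$-approximation.*
- **(v)** $\mathsf R_{\mathsf S}(\mathsf U)$ *exists and is a simple-minded collection.*
- **(vi)** *There is a stability condition with $\mathcal P(0,1]=\mathsf H$, $\mathcal P(1)=\mathcal T$ and $\mathcal P(0,\varphi]=\mathcal F$ for some $0<\varphi<1$.*

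*When they hold, $\mathsf R_{\mathsf S}(\mathsf U)$ is the set of simple objects of $\mathsf K[1]$. If moreover $\mathsf U$ is finite, one can take $\Lambda=K_0(\mathsf H)$ in* (vi).

### Previous work

For a single simple object without self-extensions, the simple objects of the tilt were described by King and Qiu [KQ, §5]; see also Zhao [Zh, Lemma 2.3]. Koenig and Yang [KY, Proposition 7.6] proved that mutation at one object gives a simple-minded collection, assuming that approximations exist and satisfy two injectivity conditions. They also showed that a simple tilt need not be a length heart.

Theorem 1 is due to Broomhead, Coelho Simões, Pauksztello and Woolf [BCPW, Theorem 2.7], and is the full form of the first theorem in their introduction. They assume that $\mathsf D$ is Hom-finite and Krull–Schmidt over a field. For (vi) they also assume that $\mathsf U$ is finite.

Theirs is the only proof of the whole theorem known to me. It passes from (iv) to (i) through (v), and runs as follows.

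- For (iv)⇒(v), it checks the axioms of a simple-minded collection by long exact sequences. This uses the existence of minimal approximations, the triangulated Wakamatsu lemma and a lemma of Dugas [Du, Lemma 4.6].
- For (v)⇒(i), it uses the theorem that every simple-minded collection generates a length heart [Sch], and compares that heart with $\mathsf K$.
- For (i)⇒(ii), it proves that the objects of $\mathsf S[-1]$ are simple in $\mathsf K$, and applies a functorial finiteness theorem from [Du] and [CP].
- For (vi)⇒(i), it cites [Br2, Lemma 4.5].

Asai [As, §2.2] recently gave a detailed proof of the dual of (iv)⇒(v) for bounded derived categories of finite-dimensional algebras. It also uses Wakamatsu's lemma and then verifies the axioms.

### What is new

We prove (iv)⇒(i) directly, by one inequality between lengths, starting from arbitrary approximations. Conditions (v) and (vi) are then read off from that inequality. None of the auxiliary results just listed is invoked, and no Hom space between mutated objects is computed.

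The proof also gives more. It needs neither Hom-finiteness nor the Krull–Schmidt property, and it produces the stability condition in (vi) when $\mathsf U$ is infinite. In Section 4 we deduce a short proof of the criterion of [BCPW] for infinitely iterable mutation of simple-minded collections.

Two ideas are borrowed. The induction in Lemma 2 resembles Zhao's induction in the case without self-extensions. The argument for (vi)⇒(i) is Bridgeland's discreteness argument from [Br2, §4], written out in full.

## 2. Standard facts

The proof of Theorem 1 quotes only the following three facts, all of which are also used in [BCPW].

**(A)** [BBD, §1.3] A heart $\mathsf A$ is abelian and closed under extensions. Its short exact sequences are the triangles with all three terms in $\mathsf A$. Moreover, $\operatorname{Hom}(\mathsf A[m],\mathsf A)=0$ for $m>0$, $\mathsf D=\bigcup_{m\ge n}\mathsf A[m]*\cdots*\mathsf A[n]$, and $K_0(\mathsf A)\cong K_0(\mathsf D)$.

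**(B)** [HRS, Proposition I.2.1] If $(\mathcal T,\mathcal F)$ is a torsion pair in a heart, then $\mathcal F*\mathcal T[-1]$ is a heart.

**(C)** [Br1, Proposition 2.4] On a length heart, HN filtrations exist for every $Z$ satisfying the first requirement in the definition of a stability condition.

By (A) and Schur's lemma, the simple objects of a length heart form a simple-minded collection.

An *additive function* is a homomorphism $L\colon K_0(\mathsf D)\to\mathbb R$. It is additive on short exact sequences in both $\mathsf H$ and $\mathsf K$, and $L(x[-1])=-L(x)$. By (A) and the Jordan–Hölder theorem, its values on $\mathsf U$ may be prescribed freely. We use the following observation.

**(P)** *If an additive function satisfies $L(x)\ge\varepsilon>0$ for all nonzero $x\in\mathsf K$, then $\mathsf K$ is a length heart.*

Indeed, a strictly increasing chain of subobjects of $x$ has at most $L(x)/\varepsilon$ steps.

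Finally, let $r$ be the additive function equal to $0$ on $\mathsf S$ and $1$ on $\mathsf V$. For $h\in\mathsf H$ we have $r(h)\ge0$, with equality exactly when $h\in\mathcal T$.

## 3. Proof of Theorem 1

Call $e\in\mathcal F$ *elementary* if there is an exact sequence in $\mathsf H$
$$
0\to u\to e\to t\to 0,\qquad u\in\mathsf V,\quad t\in\mathcal T. \tag{1}
$$

**Lemma 2.** *Every object of $\mathsf K$ has a finite filtration in $\mathsf K$ whose factors are elementary or belong to $\mathsf S[-1]$.*

*Proof.* Since $\mathsf K=\mathcal F*\langle\mathsf S[-1]\rangle$, it suffices to treat $0\ne f\in\mathcal F$. Choose a simple subobject $u$ of $f$ in $\mathsf H$; necessarily $u\in\mathsf V$. Let $e\subseteq f$ be the preimage of the torsion part of $f/u$. Then $e$ is elementary and $f/e\in\mathcal F$. The sequence $0\to e\to f\to f/e\to0$ has all its terms in $\mathcal F$, so it is also exact in $\mathsf K$. Now induct on $\operatorname{len}f$. ∎

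**Lemma 3.** *Suppose that a right $\mathcal T$-approximation $\alpha_u\colon t_u\to u[1]$ is given for each $u\in\mathsf V$. Define an additive function $\ell$ by*
$$
\ell(s)=-1\quad(s\in\mathsf S),\qquad
\ell(u)=1+\operatorname{len}t_u\quad(u\in\mathsf V). \tag{2}
$$
*Then $\ell(x)\ge1$ for every nonzero $x\in\mathsf K$.*

*Proof.* We have $\ell(s[-1])=1$ for $s\in\mathsf S$. By Lemma 2, it remains to treat an elementary object $e$ as in (1).

The connecting morphism $\delta\colon t\to u[1]$ factors as $\delta=\alpha_u g$ with $g\colon t\to t_u$. Let $\kappa\colon k\to t$ be the kernel of $g$ in $\mathsf H$. Since $\delta\kappa=0$, the morphism $\kappa$ lifts to $e$. But $k\in\mathcal T$ and $e\in\mathcal F$, so $\kappa=0$. Thus $g$ is a monomorphism, and
$$
\ell(e)=1+\operatorname{len}t_u-\operatorname{len}t\ge1.\qquad ∎
$$

**(iv)⇒(i).** This is Lemma 3 together with (P).

**(i)⇒(ii).** Let $x\in\mathsf K$ be an extension $f\to x\to t[-1]$ with $f\in\mathcal F$ and $t\in\mathcal T$. Then $r(x)=r(f)\ge0$, with equality only if $f=0$. So $r$ is nonnegative on $\mathsf K$ and vanishes exactly on $\mathcal T[-1]$. Hence $\mathcal T[-1]$ is a Serre subcategory of $\mathsf K$.

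By (i), $x$ has a largest subobject $w(x)$ in $\mathcal T[-1]$. It contains the image of every morphism from $\mathcal T[-1]$ to $x$. Therefore $w(x)[1]\to x[1]$ is a right $\mathcal T$-approximation. It is minimal because $w(x)\to x$ is a monomorphism in $\mathsf K$.

**(ii)⇒(iii)⇒(iv).** We have $\mathsf K\supseteq\mathcal F\supseteq\mathsf V$.

**(v)⇒(iv).** This is part of the existence of $\mathsf R_{\mathsf S}(\mathsf U)$.

**(i)⇒(v).** For $u\in\mathsf V$, put $t_u=w(u)[1]$, and let $e_u=u/w(u)$ be the quotient in $\mathsf K$. We have just seen that $t_u\to u[1]$ is a minimal right $\mathcal T$-approximation. Its cone is $e_u[1]$. So the mutation exists, and
$$
\mathsf R_{\mathsf S}(\mathsf U)[-1]=\mathsf S[-1]\cup\{e_u:u\in\mathsf V\}. \tag{3}
$$
Define $\ell$ by (2), using these approximations. The objects in (3) have the pairwise distinct classes $-[s]$ and $[u]+[t_u]$, and $\ell$ equals $1$ on each. By Lemma 3 they are simple in $\mathsf K$.

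Conversely, by Lemma 2, a simple object of $\mathsf K$ outside $\mathsf S[-1]$ is an elementary object $e$. Rotating (1) gives an exact sequence $0\to t[-1]\to u\to e\to0$ in $\mathsf K$. Since $t[-1]\subseteq w(u)$, the nonzero object $e_u$ is a quotient of $e$. Hence $e\cong e_u$.

Thus $\mathsf R_{\mathsf S}(\mathsf U)$ is the set of simple objects of the length heart $\mathsf K[1]$. In particular it is simple-minded.

**(iv)⇒(vi).** With $\ell$ as in Lemma 3, put
$$
Z=\ell+i\,r\colon K_0(\mathsf H)\to\mathbb Z[i].
$$
For $0\ne h\in\mathsf H$, either $\operatorname{Im}Z(h)>0$, or $h\in\mathcal T$ and $Z(h)=-\operatorname{len}h$. So phases are defined, HN filtrations exist by (C), and $\mathcal P(1)=\mathcal T$. Take $\Lambda$ to be the image of $Z$, with $\lambda=Z$ and the norm inherited from $\mathbb C$. The support property then holds with $C=1$.

We claim that $\mathcal F=\mathcal P(0,\tfrac12]$. A semistable object of phase at most $\frac12$ has no subobject in $\mathsf S$, so $\mathcal P(0,\frac12]\subseteq\mathcal F$. Conversely, the first HN factor $f_1$ of a nonzero $f\in\mathcal F$ is a subobject of $f$ in $\mathsf H$, so $f_1\in\mathcal F\subseteq\mathsf K$. Lemma 3 gives $\operatorname{Re}Z(f_1)\ge1$. Thus $f_1$, and with it every HN factor of $f$, has phase less than $\frac12$. This proves the claim, and so (vi).

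If $\mathsf U$ is finite, the same $Z$ has the support property for $\Lambda=K_0(\mathsf H)$. Choose a positive integer $N$ with $N>\ell(u)$ for all $u\in\mathsf V$, so that $Nr-\ell\ge1$ on $\mathsf U$. Taking $\mathsf U$ as an orthonormal basis, we get for all $h\in\mathsf H$
$$
\|[h]\|\le\operatorname{len}h\le Nr(h)-\ell(h)\le(N+1)|Z(h)|.
$$

**(vi)⇒(i).** The norms of nonzero vectors in a lattice are bounded away from zero. So the support property gives $\varepsilon>0$ with $|Z(h)|\ge\varepsilon$ for every nonzero semistable $h$.

Since $\mathsf K=\mathcal P(0,\varphi]*\mathcal P(1)[-1]$, every object of $\mathsf K$ has a finite filtration whose factors $x$ satisfy $|Z(x)|\ge\varepsilon$ and $\arg Z(x)\in[0,\pi\varphi]$. The additive function
$$
L=\operatorname{Re}\bigl(\exp(-i\pi\varphi/2)\,Z\bigr)
$$
is at least $\varepsilon\cos(\pi\varphi/2)>0$ on each such factor, and hence on every nonzero object of $\mathsf K$. Now apply (P).

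This completes the proof of Theorem 1. ∎

## 4. Complements

**A length formula.** When the approximations are minimal, the proof of (i)⇒(v) shows that $\ell=1$ on every simple object of $\mathsf K$. So (2) is then an explicit formula for composition length in the tilted heart.

**Infinitely many simple objects.** The central charge used in [BCPW] sends $\mathsf S$ to $-1$ and $\mathsf V$ to $i$. It need not have a phase gap when $\mathsf U$ is infinite, even if (iv) holds.

For example, let $\mathsf H$ be the category of finite-dimensional representations of the disjoint union of the linearly oriented quivers $A_n$, $n\ge1$, and let $\mathsf D=\mathsf D^b(\mathsf H)$. Let $m_n$ be the injective uniserial representation of $A_n$ of length $n$, let $u_n$ be its socle, and take $\mathsf V=\{u_n:n\ge1\}$. Since $m_n$ is injective, $m_n/u_n\to u_n[1]$ is a right $\mathcal T$-approximation, so (iv) holds. The central charge of [BCPW] sends $m_n\in\mathcal F$ to $1-n+i$, whose phase tends to $1$. Ours sends every $m_n$ to $1+i$.

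**Iterated mutation.** We keep the notation of Section 1.

**Corollary 4.** *The iterated mutations $\mathsf U_n=\mathsf R_{\mathsf S}^n(\mathsf U)$ exist and are simple-minded for all $n\ge1$ if and only if every object of*
$$
\mathsf Y=\{d\in\mathsf D:\operatorname{Hom}(\mathsf S[j],d)=0\text{ for all }j>0\}
$$
*has a right $\mathcal T$-approximation.*

*Proof.* Suppose that the approximations exist. Since $\mathsf V[1]\subseteq\mathsf Y$, Theorem 1 shows that $\mathsf U_1$ exists and is the set of simple objects of a length heart. It contains $\mathsf S$, and the hypothesis depends only on $\mathsf S$, so we may repeat the argument.

Conversely, suppose that all the $\mathsf U_n$ exist. By Theorem 1 and induction, $\mathsf U_n$ is the set of simple objects of a length heart $\mathsf H_n$. Let $d\in\mathsf Y$. By boundedness there is $n\ge0$ with $\operatorname{Hom}(\mathsf U[j],d)=0$ for all $j>n$. Each member of $\mathsf U_{m+1}$ lies in $\mathsf S$ or in $\mathsf U_m[1]*\mathcal T[1]$. Induction on $m$ therefore gives
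$$
\operatorname{Hom}(\mathsf U_m[j],d)=0\qquad\text{for }0\le m\le n\text{ and }j>n-m.
$$
For $m=n$, this says that $d\in\mathsf D^{\ge0}$ for the bounded t-structure with heart $\mathsf H_n$. Its truncation $h=\tau^{\le0}d$ thus lies in $\mathsf H_n$. Every morphism from $\mathcal T\subseteq\mathsf H_n$ to $d$ factors through $h$, and hence through the largest subobject $t$ of $h$ in $\mathcal T$. So $t\to h\to d$ is a right $\mathcal T$-approximation. ∎

Every simple-minded collection is the set of simple objects of a length heart [Sch, Theorem 4.6]. Hence Corollary 4 and its dual recover [BCPW, Theorem 3.1(1)], which is proved there using simple-minded reduction, mutation pairs and the construction of an auxiliary t-structure. The separate results of [BCPW] on $w$-simple-minded systems and bisilting collections are not treated here.
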